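\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\begin{center}
{\large\bf A short proof of the three-series theorem on Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ Liao's three-series theorem characterizes the almost sure convergence of a product of independent random variables in a Lie group. We give an elementary proof of the full theorem. Both directions come from one Taylor estimate for one test function, and the weak convergence theory used in the original proof of necessity is replaced by a finite induction.
\end{quote}

\section{Introduction and main results} \label{sec1}

Consider independent real random variables $x_n$, and their truncations $x_n'=x_n1_{[|x_n|\leq r]}$ at a level $r>0$. By Kolmogorov's three-series theorem, the almost sure convergence of $\sum_n x_n$ is equivalent to the following set of conditions.
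\vspace{2ex}

\noindent (K1) \ $\sum_n P(|x_n|>r)<\infty$;

\noindent (K2) \ $\sum_n E(x_n')$ converges;

\noindent (K3) \ $\sum_n {\rm Var}(x_n')<\infty$.
\vspace{2ex}

For products in a Lie group, Maksimov \cite{mak73} found sufficient conditions and partial results on necessity. Criteria for various classes of locally compact groups are the subject of his later paper \cite{mak83}; see also the survey \cite{heyer}. The complete analogue of (K1)--(K3) on an arbitrary Lie group, Theorem~\ref{th1} below, is due to Liao \cite{liao}. Most of his proof is devoted to necessity. There, blocks of the product are embedded in continuous time processes, relative compactness in the Skorohod space is obtained from a criterion going back to Feinsilver \cite{feinsilver}, and an integral equation for the limit leads to a contradiction.

The aim of this note is to prove the same theorem without these constructions. Apart from calculus and basic integration theory, we need only the Borel--Cantelli lemmas and the convergence theorem for nonnegative supermartingales.

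The setting is that of \cite{liao}. Let $G$ be a (second countable) Lie group of dimension $d$, with identity $e$. Fix a relatively compact Borel neighborhood $U$ of $e$, not necessarily open, and a diffeomorphism $\phi$ from $U$ onto a convex neighborhood of $0$ in $\bR^d$. We require that $\phi(e)=0$ and that $\phi$ has a smooth extension to an open set containing $\overline{U}$. For a random variable $x$ in $G$, the vector $E[\phi(x)1_{[x\in U]}]$ lies in $\phi(U)$ by convexity. The point $b\in U$ with
\[ \phi(b)=E[\phi(x)1_{[x\in U]}] \]
is called the $U$-truncated mean of $x$. The Euclidean norm is denoted by $\|\cdot\|$.

\begin{theo}[Liao] \label{th1}
Suppose $x_1,x_2,\ldots$ are independent random variables in $G$, and let $b_n$ be the $U$-truncated mean of $x_n$. The products $\hat{x}_n=x_1\cdots x_n$ converge in $G$ almost surely if and only if all of the following hold.
\vspace{2ex}

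\noindent {\rm (G1)} \ $\sum_n P(x_n\notin U)<\infty$;

\noindent {\rm (G2)} \ the products $\hat{b}_n=b_1\cdots b_n$ converge in $G$;

\noindent {\rm (G3)} \ $\sum_n v_n<\infty$, where $v_n=E\|\phi(x_n)1_{[x_n\in U]}-\phi(b_n)\|^2$.
\end{theo}

The proof is modeled on the Euclidean identity
\[ E\Big\|\sum_p \xi_p\Big\|^2=\Big\|\sum_p E\xi_p\Big\|^2+\sum_p E\|\xi_p-E\xi_p\|^2 \]
for finitely many independent square integrable vectors. On $G$ we use a bounded function $f$ equal to $\|\phi\|^2$ on $U$. After truncation, if $\hat{x}_n$ converges almost surely, then for all large $m$ and all $n>m$,
\[ f(b_{m+1}\cdots b_n)+\frac14\sum_{p=m+1}^n v_p\ \leq\ Ef(x_{m+1}\cdots x_n). \]
The right side tends to $0$ as $m\to\infty$, so (G2) and (G3) follow together. The inequality is obtained by passing through the mixed products $x_{m+1}\cdots x_p\,b_{p+1}\cdots b_n$. The same products, with $n=\infty$, give sufficiency.

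Several ingredients are borrowed. The truncation step is the one in \cite{mak73,liao}. Expanding a test function at the truncated mean, so that the linear term has expectation zero, is the idea of Liao's proof of sufficiency. The upper bound in Lemma~\ref{lestep} is essentially his estimate, and Section~\ref{sec2} is a variant of his martingale argument. Exchanging one factor at a time is Lindeberg's method \cite{lindeberg}, and the use of convex functions to study martingales and means on manifolds is familiar from \cite{darling,em}. What we add is the lower bound in Lemma~\ref{lestep} and the induction in Section~\ref{sec3} that turns it into the inequality above.

For completeness we recall the application to matrices given in \cite{liao}. Here $I$ is the identity matrix, and $k\times k$ matrices are regarded as vectors in $\bR^{k^2}$.

\begin{theo}[Liao] \label{th2}
Suppose $x_1,x_2,\ldots$ are independent random variables in $GL(k,\bR)$ and $0<r<1$. Put $A_n=[\|x_n-I\|\leq r]$ and $b_n=I+E[(x_n-I)1_{A_n}]$. Then $x_1\cdots x_n$ has an invertible limit almost surely if and only if $\sum_nP(A_n^c)<\infty$, the products $b_1\cdots b_n$ have an invertible limit, and $\sum_nE[\|x_n-b_n\|^21_{A_n}]<\infty$.
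\end{theo}

\noindent {\bf Proof:} \ The ball $U=\{x:\|x-I\|\leq r\}$ consists of invertible matrices, so Theorem~\ref{th1} applies with $\phi(x)=x-I$. The difference $v_n-E[\|x_n-b_n\|^21_{A_n}]$ equals $\|b_n-I\|^2P(A_n^c)$, which is summable under (G1). \ $\Box$

\section{Sufficiency} \label{sec2}

We begin with preparations that serve both directions. If $\hat{x}_n$ converges almost surely, then $x_n=\hat{x}_{n-1}^{-1}\hat{x}_n\to e$ almost surely, and the second Borel--Cantelli lemma gives (G1). Hence (G1) may be assumed throughout. Now replace $x_n$ by $e$ on the event $[x_n\notin U]$. This changes neither $b_n$ nor $v_n$. Almost surely it changes only finitely many factors, so it does not affect the convergence of $\hat{x}_n$ either. We may therefore suppose that every $x_n$ takes values in $U$, and it remains to show that almost sure convergence is equivalent to (G2) and (G3).

For $m\leq n$, write $\hat{x}_{m,n}=x_{m+1}\cdots x_n$ and $\hat{b}_{m,n}=b_{m+1}\cdots b_n$, an empty product being $e$.

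Fix a smooth function $f$ on $G$ such that
\begin{equation} \label{f}
f=\|\phi\|^2\ \mbox{on $U$},\qquad f>0\ \mbox{on $G\setminus\{e\}$},\qquad f=1\ \mbox{outside a compact set}.
\end{equation}
To construct one, note that $e$ is the only zero of the extended $\phi$ in $\overline{U}$, because $\phi^{-1}$ is continuous at $0$. As $e$ is interior to $U$, it is also the only zero in some open set $O\supset\overline{U}$. Take $f=\chi\|\phi\|^2+1-\chi$, where $\chi\in C_c^\infty(O)$, $0\leq\chi\leq1$, and $\chi=1$ on $\overline{U}$.

By (\ref{f}), $f$ is bounded, and the sets $\{f\leq\delta\}$, $0<\delta<1$, form a base of compact neighborhoods of $e$. This gives the following form of the Cauchy criterion.

\begin{lemm} \label{lecauchy}
A sequence $g_n$ in $G$ converges if \ $\inf_{a\in G}\limsup_n f(a^{-1}g_n)=0$.
\end{lemm}

\noindent {\bf Proof:} \ Choose $a_k$ with $\limsup_nf(a_k^{-1}g_n)\to0$ as $k\to\infty$. For a fixed large $k$, the sequence $g_n$ eventually stays in the compact set $a_k\{f\leq1/2\}$. Any cluster point $g$ of $g_n$ satisfies $f(a_k^{-1}g)\to0$, that is, $g=\lim_ka_k$. So there is exactly one cluster point, and $g_n$ converges to it. \ $\Box$
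\vspace{2ex}

The next lemma measures the effect of replacing a single random factor by its mean.

\begin{lemm} \label{lestep}
There are constants $\delta,C>0$ with the following property. Let $x$ be a random variable in $U$ with truncated mean $b$, and let $v=E\|\phi(x)-\phi(b)\|^2$. If $f(b)<\delta$, then for all $g,h\in G$ with $f(h)<\delta$,
\begin{equation} \label{step}
\Big(\frac12-Cf(g)\Big)v\ \leq\ Ef(gxh)-f(gbh)\ \leq\ Cv.
\end{equation}
\end{lemm}

\noindent {\bf Proof:} \ Choose $r\in(0,1)$ so that the closed ball $B$ of radius $2r$ about $0$ lies in the interior of $\phi(U)$. For $g,h\in G$, define
\[ H(u)=f(g\,\phi^{-1}(u)\,h)-\|u\|^2,\qquad u\in\phi(U), \]
and, with operator norms on the derivatives,
\[ \omega(g,h)=\sup_{\phi(U)}|H|+\max_B\|DH\|+\max_B\|D^2H\|. \]
The first term equals $\max_{y\in\overline{U}}|f(gyh)-f(y)|$. Since $f$ is smooth and $\overline{U}$ and $B$ are compact, $\omega$ is continuous on $G\times G$. Moreover $\omega(e,e)=0$, because $H=0$ when $g=h=e$.

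Let $\beta=\phi(b)$, and suppose $\|\beta\|\leq r$. Then for every $u\in\phi(U)$,
\[ |H(u)-H(\beta)-DH(\beta)(u-\beta)|\ \leq\ 3r^{-2}\omega(g,h)\|u-\beta\|^2. \]
For $u\in B$ this follows from Taylor's formula. For $u\notin B$ it holds because the left side is at most $\omega(g,h)(2+\|u-\beta\|)$ and $\|u-\beta\|>r$. Put $u=\phi(x)$ and take expectations. The linear term drops out, and $E\|\phi(x)\|^2-\|\beta\|^2=v$, so
\begin{equation} \label{omega}
|Ef(gxh)-f(gbh)-v|\ \leq\ 3r^{-2}\omega(g,h)\,v.
\end{equation}

Now choose $\delta\in(0,r^2)$ so small that $3r^{-2}\omega(g,h)\leq1/2$ whenever $f(g)<\delta$ and $f(h)<\delta$. The hypothesis $\|\beta\|^2=f(b)<\delta$ then ensures $\|\beta\|\leq r$. The set $K=\{f\leq\delta\}$ is compact. If $h\in K$ and $g$ is outside the compact set ${\rm supp}(1-f)\,K^{-1}\overline{U}^{\,-1}$, then $H(u)=1-\|u\|^2$ does not depend on $(g,h)$. Hence $3r^{-2}\omega$ is bounded on $G\times K$, say by $M$.

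Put $C=1+M/\delta$. By (\ref{omega}), the middle term of (\ref{step}) is at most $(1+M)v\leq Cv$. It is at least $v/2$ if $f(g)<\delta$, and at least $(1-M)v\geq(1/2-Cf(g))v$ if $f(g)\geq\delta$. \ $\Box$
\vspace{2ex}

We now assume (G2) and (G3), and prove that $\hat{x}_n$ converges. Set
\[ h_n=\hat{b}_n^{-1}\lim_{k\to\infty}\hat{b}_k,\qquad t_n=\sum_{p>n}v_p. \]
Then $h_{n-1}=b_nh_n$, $h_n\to e$, $b_n\to e$ and $t_n\to0$. Let $m$ be so large that $f(b_n)<\delta$ and $f(h_n)<\delta$ for all $n>m$, and put
\[ S_n=f(\hat{x}_{m,n}h_n)+Ct_n,\qquad n\geq m. \]
For $n>m$, independence and the upper bound in (\ref{step}), with $g=\hat{x}_{m,n-1}$ and $h=h_n$, give
\[ E[S_n\mid x_1,\ldots,x_{n-1}]\ \leq\ f(\hat{x}_{m,n-1}b_nh_n)+Cv_n+Ct_n\ =\ S_{n-1}. \]
A nonnegative supermartingale converges almost surely, and the expectation of its limit is at most that of its initial value (\cite[Theorem~4.2.12]{durrett}). Thus $L_m=\lim_nf(\hat{x}_m^{-1}\hat{x}_nh_n)$ exists almost surely, and
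\[ E(L_m)\ \leq\ f(h_m)+Ct_m\ \to\ 0\qquad\mbox{as $m\to\infty$}. \]
Consequently the infimum of $L_m$ over these $m$ is $0$ almost surely. By Lemma~\ref{lecauchy}, $\hat{x}_nh_n$ converges almost surely. Since $h_n\to e$, so does $\hat{x}_n$.

\section{Necessity} \label{sec3}

Suppose that $\hat{x}_n$ converges almost surely, with all $x_n\in U$ as before. Then $\sup_{n\geq m}f(\hat{x}_m^{-1}\hat{x}_n)\to0$ almost surely as $m\to\infty$, and by bounded convergence,
\[ \varepsilon_m:=\sup_{n\geq m}Ef(\hat{x}_{m,n})\ \to\ 0. \]
With $\delta$ and $C$ from Lemma~\ref{lestep}, choose $N$ such that $\varepsilon_m<\min\{\delta,\,1/(4C)\}$ for all $m\geq N$. For $p>N$, Jensen's inequality gives
\begin{equation} \label{bp}
f(b_p)=\|E\phi(x_p)\|^2\ \leq\ Ef(x_p)\ \leq\ \varepsilon_{p-1}\ <\ \delta.
\end{equation}

\begin{lemm} \label{lejensen}
For $N\leq m\leq n$,
\begin{equation} \label{jensen}
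f(\hat{b}_{m,n})+\frac14\sum_{p=m+1}^nv_p\ \leq\ Ef(\hat{x}_{m,n}).
\end{equation}
\end{lemm}

\noindent {\bf Proof:} \ We use induction on $n-m$. Both sides vanish when $m=n$. Let $m<n$, and consider
\[ y_p=\hat{x}_{m,p}\,\hat{b}_{p,n},\qquad m\leq p\leq n, \]
so that $y_m=\hat{b}_{m,n}$ and $y_n=\hat{x}_{m,n}$. For $m<p\leq n$ we have $y_p=gx_ph$ and $y_{p-1}=gb_ph$, where $g=\hat{x}_{m,p-1}$ is independent of $x_p$ and $h=\hat{b}_{p,n}$ is not random. The induction hypothesis for the shorter block $(p,n)$ gives $f(h)\leq\varepsilon_p<\delta$. In view of (\ref{bp}), the lower bound in (\ref{step}) applies conditionally on $g$, and it yields
\[ Ef(y_p)-Ef(y_{p-1})\ \geq\ \Big(\frac12-C\,Ef(\hat{x}_{m,p-1})\Big)v_p\ \geq\ \Big(\frac12-C\varepsilon_m\Big)v_p\ \geq\ \frac{v_p}{4}. \]
Summing over $p=m+1,\ldots,n$ proves (\ref{jensen}). \ $\Box$
\vspace{2ex}

Taking $m=N$ in (\ref{jensen}) and letting $n\to\infty$, we get $\sum_{p>N}v_p\leq4\varepsilon_N$, which proves (G3). The same inequality shows that $\sup_{n\geq m}f(\hat{b}_m^{-1}\hat{b}_n)\leq\varepsilon_m$ for every $m\geq N$. As $\varepsilon_m\to0$, Lemma~\ref{lecauchy} gives (G2). This completes the proof of Theorem~\ref{th1}.

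\end{document}
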